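\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Large deviations for nonlinear Hawkes processes\\ with rate functions of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The large deviation principle for the number of points of a Hawkes process is known when the rate function is linear and, for certain nonnegative exciting functions, when it is sublinear. We prove it for every Lipschitz rate function that is bounded away from zero and every integrable exciting function of arbitrary sign. No monotonicity or stability condition is needed. We also treat measurable rate functions when the memory is bounded, and continuous positive rate functions in the Markovian case, assuming at most linear growth. We then show that the limiting logarithmic moment generating function is continuous under $L^1$ approximation of a decreasing exciting function, as conjectured by Zhu in the sublinear case. Finally, we give a stable bivariate Hawkes process with Lipschitz rates for which the large deviation principle fails.
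\end{abstract}

\noindent\textit{MSC:} 60G55, 60F10.\\
\textit{Keywords:} large deviations, point processes, Hawkes processes, inhibition, subadditivity.

\section{Introduction}

Consider a simple point process $N$ on $(0,\infty)$ with points $\tau_1<\tau_2<\cdots$ and natural filtration $(\F_t)$, and write $N_t:=N(0,t]$. It is a Hawkes process, started from the empty history, if it has the $\F_t$-intensity
\begin{equation}
\lambda(Z_t),\qquad Z_t:=\sum_{\tau_j<t}h(t-\tau_j).
\end{equation}
The exciting function $h:(0,\infty)\to\R$ and the rate function $\lambda:\R\to[0,\infty)$ are Borel. We assume throughout that, for some constant $A$,
\begin{equation}\label{standing}
\|h\|:=\int_0^\infty|h(s)|\,ds<\infty,\qquad \nu:=\lambda(0)>0,\qquad \lambda(z)\le A(1+|z|).
\end{equation}
Negative values of $h$ model inhibition. A rate function given only on $[0,\infty)$ is extended by $\lambda(z)=\nu$ for $z<0$.

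The linear model $\lambda(z)=\nu+z$, $h\ge0$, goes back to Hawkes \cite{Hawkes}, and its cluster representation to Hawkes and Oakes \cite{HO}. Br\'emaud and Massouli\'e \cite{BM} showed that the nonlinear model is stable if $\lambda$ is $L$-Lipschitz and $L\|h\|<1$.

We say that $N_t/t$ satisfies a large deviation principle (LDP) with a lower semicontinuous function $I\ge0$ if, for closed $F$ and open $O$,
\begin{equation}
\limsup_{t\to\infty}\frac1t\log\P(N_t/t\in F)\le-\inf_FI,\qquad
\liminf_{t\to\infty}\frac1t\log\P(N_t/t\in O)\ge-\inf_OI.
\end{equation}
Our reference for the general theory is Dembo and Zeitouni \cite{DZ}.

Bordenave and Torrisi \cite{BT} obtained the LDP for subcritical linear Hawkes processes from the cluster representation. Multivariate linear processes are studied by Karim, Laeven and Mandjes \cite{KLM}.

The nonlinear theory is due to Zhu, and it assumes that $\lambda$ is bounded away from zero and sublinear, that is, $\lambda(z)/z\to0$. In \cite{Zhu15} the LDP is proved when $\lambda$ is continuous and $h>0$ is a finite sum of exponentials. It is extended there to more general $h>0$ when every power $\lambda^\alpha$, $\alpha\ge1$, is Lipschitz. In \cite{Zhu14} a process-level LDP is proved when $\lambda$ is increasing and Lipschitz and $h$ is positive, continuous and decreasing. The recent moderate deviation principle of Wang and Zhu \cite{WZ} relies on \cite{Zhu14} and also assumes sublinearity.

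For inhibition, Cattiaux, Colombani and Costa \cite{CCC} consider $\lambda(z)=(\nu+z)^+$ with $h$ compactly supported and $\|h^+\|<1$. Using the renewal structure of \cite{CGMT}, they prove deviation bounds, and an LDP for the associated cumulative process when the number of points in a cycle has all exponential moments.

To our knowledge the LDP was thus open even under the stability condition of \cite{BM}. The difficulty is that, when $\lambda$ grows linearly, a burst of order $t$ points in a short time may have probability $e^{-O(t)}$. The superexponential estimates of the sublinear theory are then unavailable, and there is no cluster representation to replace them.

Our main result, Theorem \ref{main}, is the LDP for $N_t/t$, with a convex $I$, under \eqref{standing} and any one of the following conditions.
\begin{itemize}
\item[(a)] $\lambda>0$ and $\log\lambda$ is uniformly continuous.
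\item[(b)] $h$ has bounded support.
\item[(c)] $\lambda$ is nondecreasing and uniformly continuous, and $h(s)\ge0$ for all large $s$.
\item[(d)] $\lambda$ is continuous and positive, and $h(s)=\sum_{i=1}^da_ie^{-b_is}$ with $a_i\in\R$, $b_i>0$.
\end{itemize}
Condition (a) puts no restriction on $h$. It holds for every Lipschitz $\lambda$ that is bounded away from zero, and also for $\log(1+e^z)$ and $(1+e^{-z})^{-1}$. Conditions (b) and (c) allow $\lambda$ to vanish. The LDPs for $N_t/t$ in \cite{Zhu14,Zhu15} fall under (a) or (d), and the model of \cite{CCC} falls under (b). The process may be supercritical.

The proof uses the subadditive method of Ruelle \cite{Ruelle} and Lanford \cite{Lanford}; see \cite{CJPS} for a modern account based on decoupling inequalities. Three further steps make it work here. We glue blocks at random offsets, which averages out the influence of an irregular $h$. We use the monotonicity of $t\mapsto N_t$ to move the terminal time away from bursts. And we show that either exponential moments are controlled by blocks that end quietly, or $N_t$ grows exponentially with positive probability.

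Section \ref{sec:glue} contains the gluing lemma and Section \ref{sec:ldp} the LDP. Section \ref{sec:markov} supplies the additional argument needed for (d). In Section \ref{sec:approx} we prove the approximation conjecture of \cite[Remark 21]{Zhu15}, for the decreasing exciting functions considered there and somewhat more generally. Section \ref{sec:counter} shows that Theorem \ref{main} does not extend to the vector of counts of a bivariate process.

\section{A gluing lemma}\label{sec:glue}

For a deterministic function $W$ that is integrable on $(0,T]$, with norm $\|W\|_1$, let $\P^W$ be the law of the process with intensity $\lambda(W_s+Z_s)$. Choose $\kappa\ge0$ with $A\int_0^\infty e^{-\kappa s}|h(s)|ds\le\frac12$. By \eqref{standing}, $X_n:=\E^W\int_0^{T\wedge\tau_n}e^{-\kappa s}dN_s$ satisfies $X_n\le A(T+\|W\|_1)+X_n/2$. Hence there is no explosion, and
\begin{equation}\label{mean}
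\E^WN_T\le2Ae^{\kappa T}(T+\|W\|_1).
\end{equation}
On configurations $\omega=\{\tau_1<\dots<\tau_n\}\subset(0,T]$, the law $\P^W$ has the Lebesgue density
\begin{equation}
\Lambda_T^W(\omega)=\prod_{\tau\in\omega}\lambda(W_\tau+Z_\tau)\,\exp\Big\{-\int_0^T\lambda(W_s+Z_s)\,ds\Big\};
\end{equation}
see \cite[Section 7.2]{DVJ}. We omit the superscript when $W=0$. Given $\F_s$, the process after time $s$ is again of this form, with the function $v\mapsto W_{s+v}+\sum_{\tau\le s}h(s+v-\tau)$ in place of $W$.

The influence of the past on the future is measured by
\begin{equation}
R_t:=\sum_{\tau\le t}H(t-\tau),\qquad H(u):=\int_u^\infty|h(s)|\,ds.
\end{equation}
We use three elementary facts. First, for a finite stopping time $\sigma$,
\begin{equation}\label{silence}
\P\big(N(\sigma,\sigma+u]=0\mid\F_\sigma\big)\ge\exp\Big\{-Au-A\sum_{\tau\le\sigma}\int_\sigma^{\sigma+u}|h(s-\tau)|ds\Big\}\ge e^{-A(u+R_\sigma)}.
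\end{equation}
Second, the interval $(0,u]$ is empty with probability $e^{-\nu u}$, and in that case the process starts afresh at time $u$. So for $s\le t$ and Borel $D$,
\begin{equation}\label{pad}
\P(N_s=n,\ R_s\in D)\le e^{\nu(t-s)}\,\P(N_t=n,\ R_t\in D).
\end{equation}
Third, each point contributes at most $\sum_{i=0}^{m-1}H(i)$ to $R_{t+1}+\dots+R_{t+m}$. Therefore
\begin{equation}\label{cut}
\min_{1\le j\le m}R_{t+j}\le\bar H_m\,N_{t+m},\qquad\text{where }\bar H_m:=\frac1m\sum_{i=0}^{m-1}H(i)\xrightarrow[m\to\infty]{}0.
\end{equation}

Given $T>0$, $\delta\in(0,1)$ and $k\ge1$, put $\ell=(1+2\delta)T$ and $t_k=(k-1)\ell+T$. Divide $(0,t_k]$ into the slots $S_i=((i-1)\ell,i\ell]$ for $i<k$ and $S_k=((k-1)\ell,t_k]$. Let $c_0:=3A+1$.

\begin{lemma}\label{glue}
Assume one of (a)--(d). For all $M\ge1$ and $\delta\in(0,1)$ there is $T_0$ with the following property. Let $T\ge T_0$ and $k\ge1$, let $n_1,\dots,n_k\le MT$ be nonnegative integers, and suppose that the numbers
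\[
p_i:=\P(N_T=n_i,\ R_T\le\delta T)\quad(i<k),\qquad p_k:=\P(N_T=n_k)
\]
are at least $e^{-MT}$. Then
\begin{equation}
\P\big(N(S_i)=n_i,\ 1\le i\le k\big)\ge e^{-c_0\delta kT}\prod_{i=1}^kp_i.
\end{equation}
\end{lemma}

\begin{proof}
Case (d) is proved in Section \ref{sec:markov}. In the other cases there is $r\ge0$ such that, for each $\eps>0$ and some $C=C(\eps)$,
\begin{equation}\label{reg}
\lambda(z+w)\ge e^{-\eps-C|w|}\lambda(z),\qquad\lambda(z+w)\le\lambda(z)+(\eps+C|w|)(1+|z|)
\end{equation}
whenever $z\in\R$ and $w$ is a finite sum of values $h(s)$ with $s>r$. In case (b) we can arrange that $w=0$. In case (c) we can arrange that $w\ge0$, and then \eqref{reg} follows from monotonicity and uniform continuity. In case (a) the first inequality follows from the uniform continuity of $\log\lambda$. For the second, use $\lambda(z+w)\le(1+\eps/A)\lambda(z)$ when $|w|$ is small, and $\lambda(z+w)\le A(1+|z|)(1+|w|)$ otherwise.

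Let $\beta_T:=(M/\delta)H(\delta T)$. Choose $\eps$, and then $T_0>r/\delta$, so that
\begin{equation}\label{T0}
(\eps+C\beta_T)(M+3+M\|h\|)\le\delta\qquad\text{for }T\ge T_0.
\end{equation}
For each $i$ fix a configuration $\omega_i\subset(0,T]$ in the event defining $p_i$, with $\Lambda_T(\omega_i)>0$. Let $u_1,\dots,u_{k-1}$ be independent and uniform on $[0,\delta T]$, let $u_k=0$, and write $\mathbf E$ for the expectation over $u$. Put
\[
\omega^u:=\bigcup_{i=1}^k\big(\omega_i+(i-1)\ell+u_i\big).
\]
For $s\in S_j$ write $Z_s(\omega^u)=Y_s+W_s$, where $Y_s$ comes from the points in $S_j$ and $W_s$ from the earlier slots. The earlier points are at distance more than $\delta T$ from $s$, so \eqref{reg} applies with $w=W_s$. Moreover, for \emph{every} $s\in S_j$,
\begin{equation}\label{avg}
\mathbf E|W_s|\le\sum_{i<j}\frac{n_i}{\delta T}\int_{(i-1)\ell}^{i\ell-\delta T}|h(s-v)|\,dv\le\beta_T.
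\end{equation}
By \eqref{reg}, $\log\Lambda_{t_k}(\omega^u)\ge\sum_j(U_j-U_j')$, where
\begin{align*}
U_j&:=\sum_{\tau\in\omega^u\cap S_j}\log\lambda(Y_\tau)-\int_{S_j}\lambda(Y_s)\,ds,\\
U_j'&:=\sum_{\tau\in\omega^u\cap S_j}(\eps+C|W_\tau|)+\int_{S_j}(\eps+C|W_s|)(1+|Y_s|)\,ds.
\end{align*}
We have $U_k=\log\Lambda_T(\omega_k)$. For $j<k$, the part of $S_j$ outside the translate of $(0,T]$ has length $2\delta T$, and the integral of $|Y|$ over it is at most $R_T(\omega_j)\le\delta T$. Hence $U_j\ge\log\Lambda_T(\omega_j)-3A\delta T$.

On $S_j$, the points and $Y$ depend only on $u_j$, whereas $W$ depends only on $u_1,\dots,u_{j-1}$. Conditioning on $u_j$ and using \eqref{avg} and \eqref{T0}, we get
\[
\mathbf EU_j'\le(\eps+C\beta_T)(n_j+\ell+n_j\|h\|)\le\delta T.
\]
Jensen's inequality now gives $\mathbf E\Lambda_{t_k}(\omega^u)\ge e^{-c_0\delta kT}\prod_i\Lambda_T(\omega_i)$. For each fixed $u$, the map $(\omega_1,\dots,\omega_k)\mapsto\omega^u$ is injective, preserves Lebesgue measure, and takes values in the event $\{N(S_i)=n_i,\ 1\le i\le k\}$. Integrating over the $\omega_i$ completes the proof.
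\end{proof}

\section{Large deviations for nonlinear Hawkes processes with general exciting function}\label{sec:ldp}

Put $\alpha_\pm:=\limsup_{z\to\pm\infty}\lambda(z)/|z|$ and
\begin{equation}
\mu:=\alpha_+\|h^+\|+\alpha_-\|h^-\|,\qquad
\theta_*:=\begin{cases}\infty,&\mu=0,\\ \mu-1-\log\mu,&0<\mu<1,\\ 0,&\mu\ge1.\end{cases}
\end{equation}
Thus $\theta_*=\infty$ for sublinear $\lambda$, and $\theta_*>0$ under the stability condition $L\|h\|<1$.

\begin{theorem}\label{main}
Assume \eqref{standing} and one of (a)--(d). Then $N_t/t$ satisfies an LDP on the compact space $[0,\infty]$ with a function $I$ that is convex on $[0,\infty)$. Let $\theta_c:=\lim_{x\to\infty}I(x)/x\in[0,\infty]$.
\begin{itemize}
\item[(i)] For every real $\theta\ne\theta_c$ the limit
\[
\Gamma(\theta):=\lim_{t\to\infty}\frac1t\log\E[e^{\theta N_t}]
\]
exists. It is finite for $\theta<\theta_c$ and equals $+\infty$ for $\theta>\theta_c$, and
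\begin{equation}\label{legendre}
I(x)=\sup_{\theta<\theta_c}\{\theta x-\Gamma(\theta)\},\qquad0\le x<\infty.
\end{equation}
\item[(ii)] If $\theta_c>0$, then $I(\infty)=\infty$ and the LDP holds on $[0,\infty)$, where $I$ has compact level sets. If $\theta_c=0$, then $I$ is nonincreasing and $I(\infty)=0$.
\item[(iii)] $\theta_c\ge\theta_*$.
\end{itemize}
\end{theorem}

The proof follows five lemmas, in which the hypotheses of the theorem are in force. For $0\le x<\infty$ define
\begin{equation}
J(x):=-\lim_{\eps\downarrow0}\limsup_{t\to\infty}\frac1t\log\P\big(|N_t-xt|<\eps t,\ R_t<\eps t\big).
\end{equation}
This function is nonnegative and lower semicontinuous, and $J(0)\le\nu$. When $J(x)<\infty$, we call a pair $(T,n)$ \emph{$\delta$-good for $x$} if
\[
|n-xT|<\delta T\qquad\text{and}\qquad\P(N_T=n,\ R_T\le\delta T)\ge e^{-(J(x)+\delta)T}.
\]
There are only $O(T)$ possible values of $n$, so $\delta$-good pairs exist with $T$ arbitrarily large.

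\begin{lemma}\label{lower}
The function $J$ is convex, and for all $x\ge0$ and $\eps>0$,
\begin{equation}\label{lb}
\liminf_{t\to\infty}\frac1t\log\P\big(|N_t-xt|<\eps t,\ R_t<\eps t\big)\ge-J(x).
\end{equation}
In particular, if $J(x)<\infty$ and $\delta>0$, then every large $T$ belongs to a $\delta$-good pair for $x$.
\end{lemma}

\begin{proof}
Let $J(x_0),J(x_1)<\infty$, $\beta\in[0,1]$ and $x=(1-\beta)x_0+\beta x_1$. Suppose that, for every $\delta\in(0,1)$, there are arbitrarily large $T$ with pairs $(T,m_0)$ and $(T,m_1)$ that are $\delta$-good for $x_0$ and $x_1$, respectively. We claim that the left side of \eqref{lb} is then at least $-(1-\beta)J(x_0)-\beta J(x_1)$.

Take $M=1+\max_i(x_i+J(x_i))$ and fix such a $T\ge T_0$. Write a large $t$ as $u+t_k$ with $0\le u<\ell$. Consider the event that $(0,u]$ is empty, that the first $\lfloor\beta k\rfloor$ of the slots $u+S_i$ contain $m_1$ points each, and that the others contain $m_0$ points each. By Lemma \ref{glue}, the logarithm of its probability is at least
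\[
-\nu\ell-T\big[(k-\lfloor\beta k\rfloor)J(x_0)+\lfloor\beta k\rfloor J(x_1)+k(c_0+1)\delta\big].
\]
On this event $N_t/t\to((1-\beta)m_0+\beta m_1)/\ell$, which is within $\delta(1+2x)$ of $x$. Also $R_t\le MT\sum_{j=0}^{k-1}H(jT)=o(t)$. Since $kT\le t$, the claim follows on letting $t\to\infty$ and then $\delta\downarrow0$.

The supposition holds when $x_0=x_1$. This proves \eqref{lb} and the last assertion of the lemma. By that assertion the supposition holds for all $x_0,x_1$, and the claim gives convexity.
\end{proof}

\begin{lemma}\label{upper}
For $0\le x\le M<\infty$,
\begin{align}
\limsup_{t\to\infty}\frac1t\log\P(N_t\le xt)&\le-\inf_{[0,x]}J,\label{ub1}\\
\inf_{m\ge1}\limsup_{t\to\infty}\frac1t\log\P(N_t\ge xt,\ N_{t+m}\le Mt)&\le-\inf_{[x,M]}J.\label{ub2}
\end{align}
\end{lemma}

\begin{proof}
Let $K$ be $[0,x]$ or $[x,M]$, and let $c<\inf_KJ$. By the definition of $J$ and a finite covering of $K$, there is $\eps>0$ such that the events
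\[
D_s:=\{\operatorname{dist}(N_s/s,K)<\eps,\ R_s<\eps s\}
\]
satisfy $\P(D_s)\le e^{-cs}$ for large $s$. Choose $m$ with $M\bar H_m<\eps/2$, and let $t$ be large. Applying \eqref{cut} at time $t-m$ shows that $\{N_t\le xt\}\subset\bigcup_{j=1}^mD_{t-m+j}$ when $K=[0,x]$. Applying it at time $t$ shows that $\{N_t\ge xt,\ N_{t+m}\le Mt\}\subset\bigcup_{j=1}^mD_{t+j}$ when $K=[x,M]$. In both cases the probability is $O(e^{-ct})$.
\end{proof}

By convexity, $\theta_J:=\lim_{x\to\infty}J(x)/x$ exists in $[0,\infty]$. Let
\[
\mathcal E:=\Big\{\liminf_{t\to\infty}\frac1t\log N_t>0\Big\}
\]
be the event of exponential growth. The next two lemmas treat the cases $\P(\mathcal E)=0$ and $\P(\mathcal E)>0$.

\begin{lemma}\label{stable}
If $\P(\mathcal E)=0$ and $0<\theta<\theta_J$, then $\limsup_{t\to\infty}\frac1t\log\E[e^{\theta N_t}]<\infty$.
\end{lemma}

\begin{proof}
Choose $\theta'\in(\theta,\theta_J)$ and $M\ge1$ with $J(M)>\theta'M+\nu$. By the definition of $J(M)$ there are $\gamma>0$ and $n_0\ge1$ such that
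\[
\P(N_{i/M}=i,\ R_{i/M}<\gamma i)\le e^{-\theta'i-\nu i/M}\qquad\text{for all integers }i\ge n_0.
\]
By \eqref{pad}, $\P(N_s=i,\ R_s<\gamma i)\le e^{-\theta'i}$ for all $s\le i/M$. Let $B_n$ be the event that some integer $s\ge1$ satisfies $N_s\ge\max(n,Ms)$ and $R_s<\gamma N_s$. For $n\ge n_0$ a union bound gives
\[
\P(B_n)\le\sum_{i\ge n}ie^{-\theta'i}.
\]

Choose $m$ with $2\bar H_m<\gamma$. Let $t$ and $n\ge\max(n_0,M(t+m))$ be integers, and suppose that $N_t\ge n$ and that $B_n$ does not occur. If an integer $s\ge t$ satisfies $N_s\ge M(s+m)$, then $N_{s+m}>2N_s$. Otherwise \eqref{cut} would give $1\le j\le m$ with $R_{s+j}\le2\bar H_mN_s<\gamma N_{s+j}$, and $B_n$ would occur. In particular $N_{s+m}\ge M(s+2m)$, so the argument can be repeated from time $s+m$. Starting at $s=t$ we get $N_{t+im}\ge2^in$ for all $i$, and so $\mathcal E$ occurs.

Hence $\P(N_t\ge n)\le\P(B_n)$, and
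\[
\E[e^{\theta N_t}]\le e^{\theta(n_0+M(t+m))}+\sum_{n\ge n_0}e^{\theta n}\P(B_n).
\]
The series converges and does not depend on $t$. Noninteger $t$ are handled by monotonicity.
\end{proof}

\begin{lemma}\label{unstable}
If $\P(\mathcal E)>0$ and $0\le y<x<\infty$, then
\[
\liminf_{t\to\infty}\frac1t\log\P(N_t=\lfloor xt\rfloor)\ge-J(y).
\]
\end{lemma}

\begin{proof}
We first show that, for each $c>0$ and all large $T$,
\begin{equation}\label{anycount}
\P(N_T=n)\ge e^{-(\nu+1)T}\qquad\text{for all }0\le n\le cT.
\end{equation}
Choose $u\in(0,1)$ with $Ac\sup_{a\ge0}\int_a^{a+u}|h|\le\frac12$, and set $\tau_0=0$. For large $T$ we have $\P(\tau_n\le T-1)\ge\P(N_{T-1}\ge cT)\ge\P(\mathcal E)/2$. By \eqref{silence}, given $\F_{\tau_n}$, the interval $(\tau_n,\tau_n+u]$ is empty with probability at least $e^{-A-T/2}$. Together with \eqref{pad} this gives
\[
Te^{\nu T}\P(N_T=n)\ge\int_0^T\P(N_s=n)\,ds\ge\tfrac12u\,e^{-A-T/2}\,\P(\mathcal E),
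\]
which implies \eqref{anycount}.

Now assume $J(y)<\infty$, and fix $0<\delta<\min(1,x-y)$ and $k\ge2$. For large $t$ define $T$ by $t_k=t$, and use Lemma \ref{lower} to find a $\delta$-good pair $(T,n)$ for $y$. Put $n_i=n$ for $i<k$ and $n_k=\lfloor xt\rfloor-(k-1)n$. Then $0\le n_k\le3xkT$. Lemma \ref{glue} applies with $M=3xk+J(y)+\nu+1$, and with \eqref{anycount} it yields
\[
\frac1t\log\P(N_t=\lfloor xt\rfloor)\ge-J(y)-(c_0+1)\delta-\frac{\nu+1}k.
\]
Let $t\to\infty$, and then $k\to\infty$ and $\delta\downarrow0$.
\end{proof}

The last lemma is a uniform version of the martingale estimate in \cite[Lemma 3]{Zhu15}. We write $\P^{h',W}$ for the law $\P^W$ with exciting function $h'$.

\begin{lemma}\label{moment}
For $\theta<\theta_*$ there is $B$ such that, for all $h'$ in an $L^1$ neighborhood of $h$ and all $T$ and $W$,
\[
\log\E^{h',W}[e^{\theta N_T}]\le B(T+\|W\|_1).
\]
\end{lemma}

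\begin{proof}
We may assume $\theta>0$. Choose $\mu'\in(\mu,1)$ with $\theta\le\mu'-1-\log\mu'$, and $\alpha'_\pm>\alpha_\pm$ with $\alpha'_+\|h^+\|+\alpha'_-\|h^-\|<\mu'$. Since $\lambda(z)\le\text{const}+\alpha'_+z^++\alpha'_-z^-$, for $h'$ close to $h$ the compensator at time $T$ is at most $B'(T+\|W\|_1)+\mu'N_T$, for a constant $B'$. The exponential supermartingale with parameter $\gamma=-\log\mu'$ gives
\[
\E^{h',W}\big[e^{(\gamma-(e^\gamma-1)\mu')N_T}\big]\le e^{(e^\gamma-1)B'(T+\|W\|_1)},
\]
and $\gamma-(e^\gamma-1)\mu'=\mu'-1-\log\mu'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\P(\mathcal E)=0$ and $\theta_J>0$. Put $I=J$ on $[0,\infty)$ and $I(\infty)=\infty$, so that $\theta_c=\theta_J>0$ and the level sets of $I$ are compact subsets of $[0,\infty)$. The lower bound is \eqref{lb}. By Lemma \ref{stable} there are $\theta>0$ and $C$ such that $\P(N_{t+m}>Mt)\le e^{C(t+m)-\theta Mt}$ for large $t$. Letting $M\to\infty$ in \eqref{ub2}, we obtain
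\begin{equation}\label{ub3}
\limsup_{t\to\infty}\frac1t\log\P(N_t\ge xt)\le-\inf_{[x,\infty)}J.
\end{equation}
Taking $x=0$ shows that $\inf J=0$, so $J$ vanishes at some $x_0$. By convexity, $J$ is nonincreasing on $[0,x_0]$ and nondecreasing on $[x_0,\infty)$. As in the proof of Cram\'er's theorem, the upper bound for a closed set follows by applying \eqref{ub1} and \eqref{ub3} at its points nearest to $x_0$ on either side.

Suppose next that $\P(\mathcal E)>0$ or $\theta_J=0$. Put $I(x)=\inf_{[0,x]}J$ for $x<\infty$, and $I(\infty)=0$. This function is nonincreasing, lower semicontinuous, and convex on $[0,\infty)$, and $\theta_c=0$. The upper bound is trivial for a closed set containing $\infty$. For any other nonempty closed set it follows from \eqref{ub1} at the largest point of the set.

If $\theta_J=0$, the convex function $J$ is nonincreasing, so $I=J$ on $[0,\infty)$ and \eqref{lb} is the lower bound at finite points. If $\P(\mathcal E)>0$, this lower bound follows from \eqref{lb} and Lemma \ref{unstable}. It remains to check that $\frac1t\log\P(N_t>Mt)\to0$ for every $M$. If $I(M)>0$, then $\P(N_t>Mt)\to1$ by \eqref{ub1}. If $I(M)=0$, we use the lower bound at $M+1$, where $I$ also vanishes. This proves the LDP and (ii).

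For (i), let $I^*(\theta):=\sup_{0\le x<\infty}\{\theta x-I(x)\}$. It is finite for $\theta<\theta_c$ and infinite for $\theta>\theta_c$. The lower bound of the LDP gives $\liminf\frac1t\log\E[e^{\theta N_t}]\ge I^*(\theta)$ for every $\theta$. For $\theta<\theta_c$ the matching upper bound comes from Varadhan's lemma \cite[Theorem 4.3.1]{DZ}. If $\theta<0$, apply it to $x\mapsto\theta\min(x,M)$ and let $M\to\infty$. If $0\le\theta<\theta_c$, we are in the first case above, and Lemma \ref{stable} supplies the moment condition. So $\Gamma=I^*$ away from $\theta_c$. Convex duality gives \eqref{legendre}; the point $\theta_c$ may be omitted from the supremum because $I^*(\theta_c)$ is the limit of $I^*$ from the left.

Finally, (iii) follows from (i) and Lemma \ref{moment}.
\end{proof}

\begin{remark}
The point $\infty$ is needed in general. Let $\lambda(z)=\nu+z^+$, $h\ge0$ and $\|h\|>1$, and let $S$ be the size of a cluster. The representation of \cite{HO} gives $\Gamma(\theta)=\nu(\E[e^{\theta S};S<\infty]-1)$ for $\theta<0$. Hence $\inf_{[0,\infty)}I=\nu\P(S=\infty)>0$.
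\end{remark}

\begin{remark}
Theorem \ref{main} does not identify $\Gamma$ at $\theta_c$, and it is not a process-level result. Conditions (a)--(d) also leave out $\lambda(z)=(\nu+z)^+$ when $h$ has a negative tail of unbounded support.
\end{remark}

\section{Large deviations for Markovian nonlinear Hawkes processes}\label{sec:markov}

In this section we prove Lemma \ref{glue}, and with it Theorem \ref{main}, in case (d). We may assume that the $b_i$ are distinct, and we put $b=\min_ib_i$. Since $\lambda$ is only continuous, a small perturbation of a large value of $Z$ may change the intensity drastically. We therefore cancel the perturbation exactly, by moving $d$ points before $Z$ becomes large. We use the supremum norm on $\R^d$.

\begin{lemma}\label{absorb}
Assume (d), and let $M\ge1$ and $\kappa,\eps>0$. The following holds for all large $T$. If $n\le MT$, $y\in[0,\infty]$, and $W_s=\sum_ia_iw_ie^{-b_is}$ with $|w|\le e^{-\kappa T}$, then
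\[
\P^W(N_T=n,\ R_T\le y+d\|h\|)\ge e^{-\eps T}\big[\P(N_T=n,\ R_T\le y)-e^{-2MT}\big].
\]
\end{lemma}

\begin{proof}
Let $\eta=e^{-\kappa T/(2d^2+2)}$ and $\rho=\eta^{d^2+1}$, so that $|w|\le\rho^2$. Fix an integer $q$ with $q\kappa/(2d^2+2)>2M$, and put $K=2q+d+1$. Constants $C$ below do not depend on $T$, $n$, $y$ or $w$.

For a configuration $\omega\subset(0,T]$, let $k\ge K$ be the first index with $\tau_k-\tau_{k-K+1}\le1$, and put $\sigma=\tau_k$. If there is no such index, call $\omega$ \emph{sparse} and put $\sigma=T$. Then $\sigma$ is a stopping time, and each unit interval contains at most $K$ points of $\omega\cap(0,\sigma]$. Hence $\sum_{\tau<s}e^{-b(s-\tau)}$, $|Z_s|$ and $\lambda(Z_s)$ are at most $C$ for $s\le\sigma$.

If $\omega$ is not sparse, call $\tau_j$ \emph{isolated} if $k-K+1<j<k$ and both neighbors of $\tau_j$ are at distance at least $\eta$. Call $\omega$ \emph{exceptional} if it is not sparse and has fewer than $d$ isolated points. In that case at least $2q$ of the $K-2$ candidates are not isolated. So at least $q$ of the events $\{\tau_{j+1}\le\sigma,\ \tau_{j+1}-\tau_j<\eta\}$, $j<n$, occur. Each has conditional probability at most $C\eta$ given $\F_{\tau_j}$. Thus, for large $T$,
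\begin{equation}\label{exc}
\P(N_T=n,\ \omega\text{ exceptional})\le(Cn\eta)^q\le e^{-2MT}.
\end{equation}

Suppose $\omega$ is neither sparse nor exceptional, and let $x=(x_1<\dots<x_d)$ be its first $d$ isolated points. Define $F:\R^d\to\R^d$ by $F_i(x)=\sum_le^{b_ix_l}$. We will solve $F(x')+w=F(x)$ for $x'$ near $x$. With $\xi_l=x_l-x_1\in[0,1]$,
\[
DF(x)=\operatorname{diag}(b_ie^{b_ix_1})\,(e^{b_i\xi_l})_{i,l}.
\]
The quotient $\det(e^{b_i\xi_l})/\prod_{l<l'}(\xi_{l'}-\xi_l)$ is a determinant of divided differences, and so extends continuously to $[0,1]^d$. It does not vanish there, because a nontrivial linear combination of the functions $e^{b_i\xi}$ has at most $d-1$ real zeros, counted with multiplicity. The inverse of $(e^{b_i\xi_l})$ therefore has norm at most $C\eta^{-d^2}$. It follows that
\begin{equation}\label{inv}
|DF(x)^{-1}w|\le C\eta\rho,\qquad\|DF(x)^{-1}DF(x')-\mathrm{Id}\|\le C\eta\quad\text{for }|x'-x|\le2\rho.
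\end{equation}
For large $T$, the map $x'\mapsto x'-DF(x)^{-1}(F(x')+w-F(x))$ is thus a contraction of the closed ball of radius $\rho$ about $x$ into its interior. Let $\phi(x)$ be its fixed point. By the implicit function theorem $\phi$ is smooth, with $D\phi(x)=DF(\phi(x))^{-1}DF(x)$, so $\det D\phi\ge\frac12$. It is also injective: if $\phi(x)=\phi(\tilde x)$, then $F(x)=F(\tilde x)$ and $|x-\tilde x|\le2\rho$, which forces $x=\tilde x$ by \eqref{inv}.

Let $\Phi(\omega)$ be obtained from $\omega$ by replacing $x$ with $\phi(x)$, and let $\Phi(\omega)=\omega$ for sparse $\omega$. Since $\rho<\eta/2$, the order of the points is preserved. The value of $R_T$ changes by at most $d\|h\|$.

Compare $W_s+Z_s(\Phi(\omega))$ with $Z_s(\omega)$. For $\sigma<s\le T$ they are equal, because $F(\phi(x))+w=F(x)$. On $(0,\sigma]$ both are bounded by $C$, and they differ by at most $C\rho$ outside the intervals $[x_l-\rho,x_l+\rho]$. Their values at corresponding points of the two configurations also differ by at most $C\rho$. As $\lambda$ and $\log\lambda$ are uniformly continuous on compact sets,
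\[
\Lambda_T^W(\Phi(\omega))\ge e^{-o(T)}\Lambda_T(\omega),
\]
uniformly in $\omega$, $n\le MT$ and $w$. Split the nonexceptional configurations into at most $n^d+1$ classes according to the indices of the moved points. On each class $\Phi$ is injective, with Jacobian at least $\frac12$. A change of variables gives
\[
2(n^d+1)\,\P^W(N_T=n,\ R_T\le y+d\|h\|)\ge e^{-o(T)}\,\P(N_T=n,\ R_T\le y,\ \omega\text{ not exceptional}).
\]
The lemma now follows from \eqref{exc}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{glue} in case (d)]
We fill the slots one after another, requiring each $S_i$ to have all its $n_i$ points in its first $T$ units of time. Suppose this has been done for $i<j$. The conditional law of the process after time $(j-1)\ell$ is $\P^W$, with $W$ as in Lemma \ref{absorb} and, for large $T$,
\[
0\le w_i=\sum_{\tau\le(j-1)\ell}e^{-b_i((j-1)\ell-\tau)}\le\frac{MTe^{-2b\delta T}}{1-e^{-b\ell}}\le e^{-b\delta T}.
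\]
Apply Lemma \ref{absorb} with $\kappa=b\delta$ and $\eps=\delta/2$, taking $y=\delta T$ if $j<k$ and $y=\infty$ if $j=k$. Since $p_j\ge e^{-MT}$, with conditional probability at least $\frac12e^{-\delta T/2}p_j$ the next $T$ units of time contain $n_j$ points, which contribute at most $y+d\|h\|$ to $R_{(j-1)\ell+T}$. The older points contribute at most $1$ for large $T$. If $j<k$, then by \eqref{silence} the rest of $S_j$ is empty with conditional probability at least $e^{-A(3\delta T+d\|h\|+1)}$. Hence, for large $T$, slot $j$ is filled as required with conditional probability at least $e^{-c_0\delta T}p_j$.
\end{proof}

\section{Approximation of the exciting function}\label{sec:approx}

For sublinear $\lambda$ and a positive sum of exponentials $h_n$, the corresponding limit $\Gamma_n$ is given by a variational formula in \cite{Zhu15}. Remark 21 of that paper conjectures that $\Gamma_n(\theta)\to\Gamma(\theta)$ for every $\theta$ when $h_n\to h$ in $L^1$, in the setting of a sublinear Lipschitz $\lambda$ bounded away from zero and a decreasing $h$. This is contained in the case $\theta_*=\infty$ of the next theorem.

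\begin{theorem}\label{approx}
Assume that $\lambda>0$ and that $\lambda$ and $\log\lambda$ are $L$-Lipschitz. Assume that $|h|\le g$ for a nonincreasing integrable function $g:[0,\infty)\to[0,\infty)$. Let $h_n$ be any exciting functions with $\|h_n-h\|\to0$. Then $\Gamma_n(\theta)\to\Gamma(\theta)$ for every $\theta<\theta_*$.
\end{theorem}

\begin{proof}
Condition (a) holds. Fix $\theta<\theta'<\theta_*$, and let $B$ be a constant for which Lemma \ref{moment} holds at both $\theta$ and $\theta'$. Since $\theta_*$ depends continuously on $h$, the limit $\Gamma_n$ exists and is finite on $(-\infty,\theta']$ for large $n$. Construct two processes by thinning the same Poisson measure, as in \cite{BM}, and consider the first time at which they differ. This gives
\begin{equation}\label{tv}
\sup_{D\in\F_T}\big|\P^{h_n,W+W'}(D)-\P^{h,W}(D)\big|\le L\big(\|W'\|_1+\|h_n-h\|\,\E^{h,W}N_T\big).
\end{equation}

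We begin with the lower bound. Let $J(x)<\infty$, $\delta\in(0,\frac12)$ and $M=x+J(x)+1$. By \eqref{T0}, the threshold $T_0$ of Lemma \ref{glue}, with $2\delta$ in place of $\delta$, can be chosen the same for all $h_n$. Fix a $\delta$-good pair $(T,m)$ for $x$ and $h$, with $T\ge T_0$. Replacing $h$ by $h_n$ changes $R_T$ by at most $N_T\|h_n-h\|$. So by \eqref{tv}, for large $n$ the process with exciting function $h_n$ satisfies $N_T=m$ and $R_T\le2\delta T$ with probability at least $e^{-(J(x)+2\delta)T}$. Lemma \ref{glue} with $k\to\infty$ gives
\[
\liminf_{n\to\infty}\Gamma_n(\theta)\ge\frac{\theta m/T-J(x)-2(c_0+1)\delta}{1+4\delta}.
\]
Letting $\delta\downarrow0$, we get $\liminf_n\Gamma_n(\theta)\ge\sup_x\{\theta x-J(x)\}$. This supremum is $\Gamma(\theta)$, because either $I=J$, or else $\theta<0$ and $I(x)=\inf_{[0,x]}J$.

We prove the upper bound in three steps. Fix $\eps>0$, and put $G(v):=\sum_{i\ge0}g(v+i)$. This function decreases to $0$ and dominates $\int_v^\infty g$. Below, $T$ is an integer, and $V$ is a nonincreasing function on $(0,T]$ with $|W|\le V$.

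\emph{Step 1. There is $\delta\in(0,\frac14)$ such that, for all large $T$,}
\begin{equation}\label{step1}
\|V\|_1\le\delta^2T\quad\Longrightarrow\quad\E^{h,W}[e^{\theta N_T}]\le e^{(\Gamma(\theta)+\eps)T}.
\end{equation}
By Lemma \ref{moment} we can choose $M$, independently of $\delta$, such that
\[
\E^{h,W}[e^{\theta N_T};N_T>MT]\le e^{2BT-(\theta'-\theta)MT}\le e^{\Gamma(\theta)T}.
\]
Suppose $N_T\le MT$. Let $\chi$ be the sum of $N$ and Lebesgue measure, both restricted to $(0,T]$, and let $K=14(M+1)/\delta$. Call an integer $s\in[0,T]$ \emph{regular} if $\chi([s-u,s+u])\le Ku$ for all integers $u\ge1$. (The past is controlled by a similar maximal condition in \cite{Zhu14}.)

For each irregular $s$ choose an interval violating this condition. By the Vitali covering lemma, the threefold dilates of a disjoint subfamily cover all irregular integers. A dilate of an interval of radius $u$ contains at most $7u$ integers. So there are at most $7(M+1)T/K=\delta T/2$ irregular integers, and for large $T$ some $s\in[\delta T,2\delta T]$ is regular.

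For regular $s$ and nonincreasing $f\ge0$, summation by parts gives $\int f(|v-s|)\chi(dv)\le K\sum_{i\ge0}f(i)$. Apply this first to translates of $g$, and then to $G1_{[0,T]}$. Since $V\le\delta$ on $[\delta T,T]$, we obtain
\[
\int_{(s,T]}\Big(|W_v|+\sum_{\tau\le s}|h(v-\tau)|\Big)\chi(dv)\le(M+1)\delta T+K^2\sum_{i=0}^TG(i)=(M+1)\delta T+o(T).
\]
The Lipschitz property of $\lambda$ and $\log\lambda$ now gives
\[
\Lambda_T^W(\omega)\le e^{L(M+1)\delta T+o(T)}\,\Lambda_s^W(\omega\cap(0,s])\,\Lambda_{T-s}\big((\omega\cap(s,T])-s\big).
\]
Sum over the possible values of $s$ and integrate. Lemma \ref{moment} on $(0,s]$ and Theorem \ref{main} on $(s,T]$ yield
\[
\log\E^{h,W}[e^{\theta N_T};N_T\le MT]\le\Gamma(\theta)T+\big(L(M+1)+3B+2|\Gamma(\theta)|\big)\delta T+o(T).
\]
For small $\delta$ this proves \eqref{step1}.

\emph{Step 2. There is $C\ge B$ with the following property. For each large $T$ there are $C_T\ge B$ and $n_T$ such that, for $n\ge n_T$ and all $V,W,W'$,}
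\begin{equation}\label{step2}
\log\E^{h_n,W+W'}[e^{\theta N_T}]\le(\Gamma(\theta)+2\eps)T+C\|V\|_1+C_T\|W'\|_1.
\end{equation}
Fix $T$. By Lemma \ref{moment} at $\theta'$, the variable $e^{\theta N_T}$ is uniformly integrable under the laws with $\|W\|_1,\|W'\|_1\le T$ and $n$ large. By \eqref{tv}, \eqref{mean} and \eqref{step1}, there are then $\rho_T>0$ and $n_T$ such that \eqref{step2} holds whenever $\|V\|_1\le\delta^2T$ and $\|W'\|_1\le\rho_T$. In the remaining case $T\le\delta^{-2}\|V\|_1+T\rho_T^{-1}\|W'\|_1$. Then \eqref{step2} follows from Lemma \ref{moment}, with
\[
C=B+(B+|\Gamma(\theta)|)\delta^{-2},\qquad C_T=B+(B+|\Gamma(\theta)|)T/\rho_T.
\]

\emph{Step 3. Iteration.} Let $t=kT$ and $j\in\{1,\dots,T\}$, and cut $(0,t]$ at the points of $j+T\mathbb Z$. This produces $k-1$ pieces of length $T$ and two end pieces of length at most $T$. Consider the process with exciting function $h_n$. Given the past, its law on a piece starting at time $a$ is $\P^{h_n,W+W'}$, where
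\[
W_v=\sum_{\tau\le a}h(a+v-\tau),\qquad W'_v=\sum_{\tau\le a}(h_n-h)(a+v-\tau),\qquad V_v=\sum_{\tau\le a}g(a+v-\tau).
\]
The sum of $\|W'\|_1$ over the pieces is at most $\|h_n-h\|N_t$. The sum of $\|V\|_1$ is at most $\Sigma_j:=\sum_{\tau\le t}G(d_j(\tau))$, where $d_j(\tau)\in[0,T)$ is the distance from $\tau$ to the next point of $j+T\mathbb Z$. Condition successively, using \eqref{step2} on the full pieces and Lemma \ref{moment} on the end pieces. This gives
\[
\E^{h_n}\exp\big\{\theta N_t-C\Sigma_j-C_T\|h_n-h\|N_t\big\}\le e^{(\Gamma(\theta)+2\eps)(k-1)T+2BT}.
\]
As $j$ varies, $\lfloor d_j(\tau)\rfloor$ takes each of the values $0,\dots,T-1$ once. Hence $\min_j\Sigma_j\le\bar G_TN_t$, where $\bar G_T:=T^{-1}\sum_{i=0}^{T-1}G(i)\to0$. Choose $T$ with $C\bar G_T\le\eps/2$, and then $n$ so large that $C_T\|h_n-h\|\le\eps/2$. Summing over $j$, we find
\[
\E^{h_n}[e^{(\theta-\eps)N_t}]\le Te^{(\Gamma(\theta)+2\eps)(k-1)T+2BT}.
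\]
Letting $k\to\infty$ gives $\limsup_n\Gamma_n(\theta-\eps)\le\Gamma(\theta)+2\eps$. Finally, replace $\theta$ by $\theta+\eps$ and let $\eps\downarrow0$, using the continuity of the convex function $\Gamma$ on $(-\infty,\theta_*)$.
\end{proof}

\section{Large deviations for bivariate Hawkes processes: A counterexample}\label{sec:counter}

In Lemma \ref{upper} we removed a terminal burst by moving the terminal time backward or forward, according to the direction of the deviation. With two types of points, one count may be too large while the other is too small, and then neither move is available. The following example shows that this obstruction is real. A delayed excitation between two types near the terminal time is also used, for heavy-tailed linear processes, in \cite{BLWZ}.

Let $z_0=0$, $z_1=2$ and $z_{j+1}=z_j^4$ for $j\ge1$. Let $\varphi$ be the continuous function with $\varphi(0)=1$ whose slope on $[z_j,z_{j+1}]$ is $\frac12$ for even $j$ and $0$ for odd $j$. Let $(N^1,N^2)$ start from the empty history and have intensities
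\begin{equation}
\lambda_s^1=\varphi\big(N^1[s-1,s)\big),\qquad\lambda_s^2=1+30\,N^1[s-2,s-1).
\end{equation}
Both rate functions are nondecreasing, Lipschitz and at least $1$. The exciting functions are nonnegative, bounded and compactly supported. The matrix of Lipschitz constants times $L^1$ norms is $\left(\begin{smallmatrix}1/2&0\\30&0\end{smallmatrix}\right)$. Its spectral radius is $\frac12$, so the multivariate stability condition of \cite{BM} holds.

\begin{theorem}
The laws of $X_t:=(N_t^1/t,N_t^2/t)$ do not satisfy an LDP with speed $t$.
\end{theorem}

\begin{proof}
Let $O=(1,3)\times(-1,1)$, which contains $(2,0)$. An LDP would imply
\begin{equation}\label{contra}
\limsup_{t\to\infty}\frac1t\log\P(X_t=(2,0))\le-I(2,0)\le\liminf_{t\to\infty}\frac1t\log\P(X_t\in O).
\end{equation}
We take $t=z_j^2$, so that $[z_j,z_{j+1}]=[\sqrt t,t^2]$.

Let $j\ge2$ be even. Consider the event that $N^1$ has no points in $(0,t-1]$ and $2t$ points in $(t-1,t]$, and that $N^2_t=0$. On this event $\lambda^2=1$ throughout $(0,t]$, so its probability is at least
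\[
e^{-(t-1)}\,e^{-t}\,e^{-\varphi(2t)}\prod_{i=0}^{2t-1}\frac{\varphi(i)}{i+1}.
\]
Here $\varphi(2t)\le1+t$. The factors in the product are at least $\frac14$ for $i\ge2\sqrt t$, and at least $1/(2\sqrt t)$ for $i<2\sqrt t$. So the left side of \eqref{contra} is at least $-3-2\log4>-6$.

Let $j$ be odd. Then $\varphi\le1+\sqrt t$ on $[0,3t]$. The probability that $N_t^1<3t$ and $N^1(t-2,t]\ge t/2$ is therefore at most the probability that a Poisson variable of mean $2+2\sqrt t$ is at least $t/2$. This is superexponentially small. On the rest of the event $\{X_t\in O\}$ we have $N^1_{t-2}>t/2$. Given such a path of $N^1$, the variable $N_t^2$ is Poisson with mean at least $15t$. It is less than $t$ with probability at most $e^{t-15(1-e^{-1})t}\le e^{-8t}$. So the right side of \eqref{contra} is at most $-8$, a contradiction.
\end{proof}

\end{document}
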